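\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bits}{\{0,1\}}
\newcommand{\Cant}{\mathfrak{C}}
\newcommand{\gate}[2]{(#1\,|\,#2)}

\begin{document}

\title{A secure Thompson platform for the Shpilrain-Ushakov protocol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matucci broke the key exchange that Shpilrain and Ushakov had proposed over Thompson's
group $F$. We show that, for suitable subgroups and keys, the same protocol is provably
secure over Brin's three-dimensional Thompson group $3V$: recovering the shared key is at
least as hard as the Diffie-Hellman problem, or as factoring. So are the Ko-Lee and
Anshel-Anshel-Goldfeld protocols. All public elements and messages are given in normal
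form, and the private keys come from uniformly random words. If the public subgroups may be
given by words, then $2V$ is a complete platform: it carries a secure instance as soon as
any group does.
\end{abstract}

\maketitle

\section{Introduction}

The key exchange protocols of Anshel-Anshel-Goldfeld \cite{aag}, Ko-Lee et al.\
\cite{kolee} and Shpilrain-Ushakov \cite{su} can be run over any group with a normal form.
The basic problem about them is to find a platform group over which they are secure. The
original candidates have failed. Over the braid groups the shared key can be found in
polynomial time by linear algebra \cite{cj,tsaban}, and this extends to groups with efficient
faithful linear representations \cite{mr}. Thompson's group $F$ is not linear, but Matucci
\cite{matucci} recovered the shared key of \cite{su} from the action of $F$ on the interval.
He observed that his method adapts to other groups of homeomorphisms when the two public
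subgroups have disjoint supports, and that in $F$ commuting subgroups have little other
choice.

\medskip

This suggests that groups of Thompson type are too transparent to be platforms. Their
elements are written as tables of prefix replacements, and a table shows where every point
goes. In this paper we prove that this expectation fails in dimension three. Let $3V$ be
the Brin-Thompson group \cite{brin}, which is finitely presented \cite{hm} and simple
\cite{brin2}. We construct instances of all three protocols over $3V$ such that an
eavesdropper who finds the shared key can solve the Diffie-Hellman problem. In particular,
an efficient attack on all commuting subgroups of $3V$ would factor Blum integers.

\medskip

It is well known that Boolean circuits can be written as words in $3V$ \cite{birget}, but
such words generally have exponentially large tables. The difficulty is to cut two commuting
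computations into steps with small tables, so that every step of one commutes with every
step of the other on the whole space. We do this by turning a propositional proof that the
two parties obtain the same key into a square array of group elements. The rows and columns
of the array give the public generators.

\medskip

The paper is organized as follows. Sections \ref{sec:protocols} and \ref{sec:group} recall
the protocols and the group, and Section \ref{sec:main} states the main theorem. In Section
\ref{sec:circuits} we build two commuting circuits, and in Section \ref{sec:tables} we
convert them into commuting tables. Section \ref{sec:security} proves security. In Section
\ref{sec:comments} we treat $2V$ and list what remains open.

\subsection*{History and related works.}
Heuristic attacks on \cite{su} were first given by Ruinskiy, Shamir and Tsaban \cite{rst}.
It is folklore that Diffie-Hellman is itself an instance of the Ko-Lee protocol over the
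holomorph of a finite cyclic group. There the platform changes with the modulus, and the
hardness lies in the way its elements are encoded. We know of no earlier security reduction
for these protocols over a standard finitely presented group with its own normal form.

Several of our tools are borrowed. The simulation of circuits in the Brin-Thompson groups is
due to Birget \cite{birget}. Uncomputation is due to Bennett \cite{bennett}, and the use of
commutators to compute products on uninitialized wires comes from
\cite{barrington,bc}; see also \cite{jordan}. Short propositional proofs of the correctness
of Diffie-Hellman were used by Bonet, Pitassi and Raz \cite{bpr}. The idea of converting a
proof of equivalence into local changes of a circuit appears in the work of Jain and Jin
\cite{jj} on obfuscation. The binary search in Lemma \ref{lem:calculus} is in the style of
Pudl\'ak and Buss \cite{pb}.

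\section{The Protocols \label{sec:protocols}}

Maps are composed from right to left. The security parameter is $n$, \emph{efficient} means
probabilistic polynomial time, and \emph{negligible} means $n^{-\omega(1)}$.

\subsection*{Public Data.} A group $G$. For the first two protocols below, an element
$w\in G$ and generators of subgroups $A,B$ that commute elementwise. For the third, two
finite lists of elements of $G$, one for each party.

\subsection*{Private Keys.}
In the \emph{Shpilrain-Ushakov protocol} Alice sends $u_1=a_1wb_1$ and Bob sends
$u_2=b_2wa_2$, where $a_i\in A$ and $b_i\in B$. The shared key is $K=a_1b_2wa_2b_1$.

In the \emph{Ko-Lee protocol} they send $u_1=awa^{-1}$ and $u_2=bwb^{-1}$, where $a\in A$
and $b\in B$. The shared key is $K=abw(ab)^{-1}$.

In the \emph{Anshel-Anshel-Goldfeld protocol} they choose words $\hat a$ and $\hat b$ in
their respective lists. Alice sends $\hat a^{-1}g\hat a$ for each $g$ in Bob's list, and Bob
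sends $\hat b^{-1}g\hat b$ for each $g$ in Alice's. The shared key is
$K=\hat a^{-1}\hat b^{-1}\hat a\hat b$.

\subsection*{Eavesdropper's Data.} Eve sees the public data and the messages. An
\emph{instance} of a protocol consists of efficient algorithms that sample the public data
and private keys, and compute the messages and the normal form of $K$. It is \emph{secure}
if every efficient Eve finds the normal form of $K$ with negligible probability.

\subsection*{The Assumption.} A \emph{scheme} is an efficient algorithm that, given $1^n$,
outputs Boolean circuits
\[
f_A,f_B:\bits^m\to\bits^m,\qquad \kappa_A,\kappa_B:\bits^m\times\bits^m\to\bits^m,
\]
where $m\ge n$, such that
\begin{equation}\label{eq:correct}
\kappa_A(r_A,f_B(r_B))=\kappa_B(r_B,f_A(r_A))\qquad\text{for all }r_A,r_B .
\end{equation}
Thus a scheme is a perfectly correct non-interactive key exchange. It is \emph{provably
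correct} if it also outputs an Extended Frege proof of \eqref{eq:correct}. This is an
ordinary propositional proof in which new variables may be introduced to abbreviate
formulas, for instance the nodes of a circuit \cite{krajicek}. The output of the scheme is
called its \emph{parameters}. The scheme is \emph{secure} if, for uniform $r_A,r_B$, every
efficient algorithm given the parameters, $f_A(r_A)$ and $f_B(r_B)$ finds the value
\eqref{eq:correct} with negligible probability.

The main example is Diffie-Hellman. Here one samples an $n$-bit modulus $N$ and a unit $g$
modulo $N$, takes $m=2n$, and sets
\[
f_A(r)=f_B(r)=g^r\bmod N,\qquad \kappa_A(r,p)=\kappa_B(r,p)=p^r\bmod N .
\]
It is provably correct. Indeed, the law $(g^r)^{r'}\equiv g^{rr'}$ is a theorem of Cook's
theory PV, by induction on the length of the exponent. Every equation provable in PV has,
for each input length, Extended Frege proofs constructible in polynomial time \cite{cook};
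compare \cite{bpr}. The proof is computed from $N$ and $g$, so it tells Eve nothing.
Security of this scheme is the computational Diffie-Hellman assumption. If $N$ is a Blum
integer and $g$ a random quadratic residue, it follows from the hardness of factoring $N$
\cite{bbr}.

\section{The Group $3V$ and its Circuits \label{sec:group}}

Let $\Cant=\bits^{\mathbb N}$. A \emph{box} in $\Cant^3$ is the set of points whose three
coordinates begin with three given words. A \emph{prefix replacement} maps one box onto
another by changing these words and keeping the tails. The group $3V$ consists of the
bijections of $\Cant^3$ that are prefix replacements on the boxes of some finite partition.
The list of these replacements is a \emph{table}, and its total length is its size.
Products and inverses of tables are computable in polynomial time. The group $2V$ is defined
in the same way on $\Cant^2$.

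We use the grid normal form, which is due to Burillo, Cleary and Nucinkis \cite{bcn}. A
\emph{grid} for $g$ is a product of three partitions of $\Cant$ into cylinders, on each box
of which $g$ is a prefix replacement.

\begin{lem}\label{lem:normal}
Every $g\in 3V$ has a coarsest grid. The corresponding table, called the \emph{normal form}
of $g$, is computable in polynomial time from any table of $g$.
\end{lem}

\begin{proof}
Take two grids and a box $D$ of their finest common coarsening. Each side of $D$ belongs to
one of the two grids. Hence, inside $D$, every box of the first grid meets every box of the
second. So all their prefix replacements are restrictions of one prefix replacement on $D$.
Therefore a coarsest grid exists. A table of size $N$ refines to a grid with at most
$(N+1)^3$ boxes, and we reach the coarsest grid by merging sibling cylinders while possible.
\end{proof}

For a finite set $Q$ we identify $Q\times\Cant^3$ with $\Cant^3$ by dividing the first
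coordinate into $|Q|$ cylinders. For a box $D$, the \emph{flip} $\varepsilon_D$ changes the
first digit after the prefix in the first coordinate of the points of $D$, and fixes all
other points. If $g$ maps $D$ onto $D'$ by a prefix replacement, then
\begin{equation}\label{eq:flip}
g\,\varepsilon_D\,g^{-1}=\varepsilon_{D'} .
\end{equation}

The digits of a point of $\Cant^3$ are indexed by three rays $\{1,2,3\}\times\mathbb N$.
\emph{Houghton's group} $H$ consists of the permutations of this set that are eventually a
translation on each ray. It acts on $\Cant^3$ by permuting digits, as a subgroup of $3V$. It
is finitely presented \cite{brown}. The pointwise stabilizer in $H$ of a finite set is
isomorphic to $H$, by renumbering, and so is finitely generated.

We call the positions $0,1,2,\dots$ of the first ray \emph{wires}. Fix an absolute constant
$c$, large enough for Section \ref{sec:circuits}. A \emph{gate} is a set $X$ of at most $c$
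wires together with a permutation of $\bits^X$, regarded as an element of $3V$. A
\emph{reversible circuit} is a word in gates. A \emph{move} replaces a subword of length at
most $c$ by a word of length at most $c$ with the same value, where the two words together
involve at most $c$ wires. We write $U\approx U'$ if a sequence of moves from $U$ to $U'$
can be found in time polynomial in the size of the data.

\section{Parameters and the Main Theorem \label{sec:main}}

\begin{thm}\label{thm:main}
Suppose that there is a secure, provably correct scheme. Then an efficient algorithm
produces an integer $M$ and the normal forms of elements
\[
\alpha_1,\dots,\alpha_I,\quad \beta_1,\dots,\beta_I,\quad w
\]
of $3V$, with $\alpha_i\beta_j=\beta_j\alpha_i$ for all $i,j$, that have the following
property. Let $a$ and $b$ be independent uniformly random words of length $M$ in the
$\alpha_i^{\pm1}$ and in the $\beta_j^{\pm1}$ respectively. Then the following are secure
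instances, with all messages sent in normal form.

\medskip
\noindent (i) The Ko-Lee protocol with $A=\langle\alpha_i\rangle$,
$B=\langle\beta_j\rangle$, public element $w$ and keys $a,b$.

\medskip
\noindent (ii) The Shpilrain-Ushakov protocol with
\[
A=\langle(\alpha_i,1),(1,\beta_j)\rangle,\qquad B=\langle(\beta_j,1),(1,\alpha_i)\rangle,
\]
public element $(w,1)\theta$ and keys
\[
a_1=(a,1),\quad b_1=(1,a^{-1}),\quad b_2=(b,1),\quad a_2=(1,b^{-1}).
\]
Here $(g,h)\in 3V$ acts as $g$ and $h$ on the two sheets of $\bits\times\Cant^3$, and
$\theta$ exchanges the sheets.

\medskip
\noindent (iii) The Anshel-Anshel-Goldfeld protocol with lists
$(\alpha_1,\dots,\alpha_I,w)$ and $(\beta_1,\dots,\beta_I)$ and keys $\hat a=awa^{-1}$,
$\hat b=b^{-1}$.
\end{thm}

\begin{cor}
If the computational Diffie-Hellman assumption holds, or if Blum integers are hard to
factor, then all three protocols have secure instances over $3V$.
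\end{cor}

Some assumption is unavoidable, since no instance is secure if $\mathrm P=\mathrm{NP}$.

\section{Two Commuting Circuits \label{sec:circuits}}

In this section we build reversible circuits $\sigma_A,\sigma_B$ for the two parties with
$\sigma_A\sigma_B\approx\sigma_B\sigma_A$.

A \emph{local function} is a Boolean function of boundedly many wires. We write
$\bar\varphi=1\oplus\varphi$, and $\gate{t}{\varphi}$ for the gate that adds $\varphi$ to a
wire $t$ on which $\varphi$ does not depend. Boolean circuits have nodes of fan-in at most
five, and their output may be any local function of the nodes and inputs. \emph{Provably}
refers to an Extended Frege proof constructible in polynomial time.

\subsection{Adding a Boolean circuit to a wire}

A \emph{workspace} of size $N$ consists of \emph{ancillas} $y_1,\dots,y_N$ and \emph{scratch
wires} $s_1,\dots,s_N,s'$. Fix a workspace and a wire $t$ outside it. The local functions
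$\varphi_l,\psi,\chi$ below depend neither on $t$ nor on the scratch wires.

Given $\Phi=(\varphi_1,\dots,\varphi_N)$, put $s_0=1$ and define reversible circuits
\[
X_{l-1,l}=\gate{s_l}{\varphi_ls_{l-1}},\qquad
X_{i,j}=[X_{k,j},X_{i,k}]\quad\text{for } j>i+1,\ k=\lfloor (i+j)/2\rfloor .
\]
By induction, $X_{i,j}$ adds $\varphi_{i+1}\cdots\varphi_js_i$ to $s_j$ and changes nothing
else. The word $X=X_{0,N}$ has length at most $4N^2$. Being an iterated commutator, it
cancels completely if all occurrences of any one letter $X_{l-1,l}$ are deleted. Put
\[
T(\Phi,\psi)=[\gate{t}{\psi s_N},X].
\]
This adds $\psi\varphi_1\cdots\varphi_N$ to $t$, whatever the scratch wires contain.

Let $U$ be a word in gates $\gate{v}{\varphi}$ whose targets $v$ are $t$ or scratch wires.
Let $U_\chi$ be obtained by multiplying the function of every gate by $\chi$. If
$\chi\chi'=0$, the gates of $U_\chi$ commute with those of $U_{\chi'}$, so
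\begin{equation}\label{eq:split}
U_{\chi\oplus\chi'}\approx U_\chi U_{\chi'} .
\end{equation}
The word $T(\Phi,\psi)_{\bar\psi}$ cancels completely, so
$T(\Phi,\psi)\approx T(\Phi,1)_\psi$. Therefore
\begin{equation}\label{eq:add}
T(\Phi,\psi\oplus\psi')\approx T(\Phi,\psi)\,T(\Phi,\psi')\qquad\text{if }\psi\psi'=0 .
\end{equation}

Now let $P$ be a Boolean circuit whose inputs are wires other than $t$ and outside the
workspace. Place its nodes on distinct ancillas. Let $g_l$ be the local function defining
the node placed on $y_l$, and let $g_l=0$ if $y_l$ is unused. Let $E$ apply the gates
$\gate{y_l}{g_l}$ of the nodes in a topological order. Put $\varphi_l=1\oplus y_l\oplus g_l$,
let $\psi$ be the output of $P$, and define
\[
T(t,P)=E^{-1}\,T(\Phi,\psi)\,E .
\]
We have $\varphi_l\circ E=\bar y_l$. Hence \emph{$T(t,P)$ adds the value of $P$ to $t$ if
all ancillas are zero, and is the identity otherwise.}

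\begin{lem}\label{lem:calculus}
Suppose that $N$ exceeds a fixed polynomial in the sizes of the circuits $P,P',U$ and of the
proofs below. Then, for all placements of the nodes:

\medskip
\noindent (i) If provably $P=P'$, then $T(t,P)\approx T(t,P')$.

\medskip
\noindent (ii) If provably $P\wedge P'=0$, then $T(t,P\vee P')\approx T(t,P)\,T(t,P')$.

\medskip
\noindent (iii) Let $U$ be a reversible circuit that avoids $t$ and the workspace, and whose
gates have at most five wires. Then $U^{-1}\,T(t,P)\,U\approx T(t,P\circ U)$.
\end{lem}

\begin{proof}
First, we may add nodes to $P$ without changing $T(t,P)$ up to $\approx$. Indeed,
conjugation by the gate $\gate{y_l}{g_l}$ of a new node turns the condition
$1\oplus y_l\oplus g_l$ in the letter $X_{l-1,l}$ into $\bar y_l$, and fixes all other letters
of $T(\Phi,\psi)$. Two topological orders differ by exchanges of commuting gates, so the
order does not matter either.

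\medskip
\noindent (i) Two copies of a circuit are provably equal. Passing through a third copy on
unused ancillas, we may assume that $P$ and $P'$ are placed disjointly. Let $\psi,\psi'$ be
their outputs. Enlarge both to one circuit that contains $P$, $P'$, and a node for each
extension variable and each subformula of the proof. Let $\ell_1,\dots,\ell_r$ be the nodes of
the lines of the proof. There are finitely many rules of inference. So each equation
$\ell_k=1$ is a consequence of boundedly many equations $\varphi_l=1$ and boundedly many
equations $\ell_i=1$ with $i<k$, the \emph{premises} of $\ell_k$. Add further nodes $z_0=1$
and $z_k=z_{k-1}\ell_k$ for $1\le k\le r$.

It remains to show that $T(\Phi,\psi)\approx T(\Phi,\psi')$ for this circuit. Define the
\emph{cost} of a local function $\chi$ as the number of moves we use to commute $X$ past
$\gate{v}{\chi s_N}$, for either $v\in\{t,s'\}$. Since
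\[
\gate{t}{\psi s_N}=\gate{t}{\psi's_N}\,\gate{t}{(\psi\oplus\psi')s_N},
\]
it suffices to show that $\psi\oplus\psi'$ has polynomial cost. We use two rules.

\smallskip
(a) \emph{Each $\chi=\bar\varphi_l$ has polynomial cost.} By \eqref{eq:split},
$X\approx X_\chi X_{\bar\chi}$. In $X_\chi$ the $l$-th letter is trivial, so
$X_\chi\approx 1$. Every gate of $X_{\bar\chi}$ commutes with $\gate{v}{\chi s_N}$. We call
the functions $\bar\varphi_l$ \emph{violations}.

\smallskip
(b) \emph{If $\chi\le\chi_1\vee\dots\vee\chi_k$ with $k$ bounded, then}
\[
\operatorname{cost}(\chi)\le 2\sum_i\operatorname{cost}(\chi_i)+O(N^2).
\]
To see this, write $\chi=\bigoplus_i\eta_i\chi_i$ with
$\eta_i=\chi\bar\chi_1\cdots\bar\chi_{i-1}$. Let $\{v,v'\}=\{t,s'\}$. Then
\[
\gate{v}{\eta_i\chi_is_N}=[\gate{v}{\eta_iv'},\gate{v'}{\chi_is_N}],
\]
and $\gate{v}{\eta_iv'}$ commutes with every letter of $X$.

\smallskip
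Now $\bar z_jz_{j+1}$ is bounded above by a violation, and
$\bar z_iz_k\le\bar z_iz_j\vee\bar z_jz_k$. Taking $j$ halfway between $i$ and $k$ gives a
recursion of logarithmic depth, in which the cost grows by a constant factor at each level.
So $\bar z_iz_k$ has polynomial cost for all $i\le k$.

Next, $z_{k-1}\bar z_k$ is bounded above by the disjunction of boundedly many violations and
of the functions $\bar z_iz_{k-1}$, where $\ell_i$ is a premise of $\ell_k$. So it has
polynomial cost. Halving again, with $z_i\bar z_k\le z_i\bar z_j\vee z_j\bar z_k$, we find
that $z_0\bar z_r$ has polynomial cost.

Finally, $\psi\oplus\psi'$ is bounded above by the disjunction of $z_0\bar z_r$ and boundedly
many violations. Every function in this argument involves a bounded number of wires,
independently of the depth of the recursion, and all moves are explicit.

\medskip
\noindent (ii) By (i) we may replace $P'$ by $P'\wedge\neg P$. Apply \eqref{eq:add} to $\psi$
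and $\psi'\bar\psi$ in a circuit containing both $P$ and $P'$.

\medskip
\noindent (iii) Consider one gate $\gamma$. By (i) we may assume that $P$ first copies the
wires of $\gamma$ to new nodes and afterwards reads only the copies. Conjugate $T(t,P)$ by
$\gamma$ letter by letter. The only effect is to replace the defining function $x$ of each
copy by $x\circ\gamma$, both in $E$ and in $\Phi$. The result is $T(t,P\circ\gamma)$. Repeat
this for each gate of $U$; the Boolean circuit grows by a bounded amount each time.
\end{proof}

\subsection{The circuits of Alice and Bob}\label{sec:AB}

Take the parameters of a provably correct scheme. Put $R=8m$, and choose uniformly random
$m\times R$ matrices $J_A,J_B$ over $\mathbb F_2$. Call $x\in\bits^R$ \emph{balanced} if its
weight lies between $R/4$ and $3R/4$.

Alice has a register $x_A$ of $R$ wires, a register $p_A$ of $m$ wires, a flag wire $e_A$ and
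a workspace. Put $F_A(x)=f_A(J_Ax)$. Using her workspace, define
\begin{align*}
\Lambda_A&=\prod_{i=1}^m T\big(p_{A,i},\ e_A\wedge F_A(x_A)_i\big),\\
\rho_A&=\Lambda_A^{-1}\;T\big(e_A,\ [x_A\text{ is balanced and }p_A=0]\big)\;\Lambda_A .
\end{align*}
Here we use Boolean circuits of fan-in two whose output is a node, so the gates of $\rho_A$
have at most five wires. If Alice's ancillas vanish and $x_A$ is balanced, then $\rho_A$
exchanges
\begin{equation}\label{eq:rho}
(e_A,p_A)=(0,0)\quad\longleftrightarrow\quad(e_A,p_A)=(1,F_A(x_A)).
\end{equation}
It fixes all other configurations.

This description of $\rho_A$ is provable. The proof of the formula for $X_{i,j}$ consists of
four copies of the proofs for the two halves and polynomially many further lines, and the
recursion has logarithmic depth. The rest is a verification, node by node, that
$\varphi_l\circ E=\bar y_l$, that $E$ evaluates $P$ on zero ancillas, and that $E^{-1}$
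undoes $E$.

Define $\rho_B$ in the same way on disjoint wires $x_B,p_B,e_B$ with a second workspace.
Finally take \emph{key wires} $k_1,\dots,k_m$, each with a workspace of its own. These last
workspaces are chosen after $\rho_A$ and $\rho_B$, and large enough for the uses of Lemma
\ref{lem:calculus} below. Let $O_A$ be the predicate $[e_A=1\text{ and }p_A=F_A(x_A)]$, and
put
\[
P_{A,j}=O_A\wedge e_B\wedge\kappa_A(J_Ax_A,p_B)_j,\qquad
Z_A=\prod_{j=1}^m T(k_j,P_{A,j}),\qquad
\sigma_A=Z_A\,\rho_A\,Z_A^{-1}.
\]
Define $O_B$, $P_{B,j}$, $Z_B$ and $\sigma_B$ symmetrically. No gate of $\sigma_A$ involves
$x_B$, and no gate of $\sigma_B$ involves $x_A$.

Call a configuration \emph{clean} if all workspaces vanish. On clean configurations,
$\sigma_A$ performs the exchange \eqref{eq:rho} when $x_A$ is balanced. Whenever it does so,
it also adds $e_B\,\kappa_A(J_Ax_A,p_B)$ to the key wires. It changes nothing else.

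\begin{prop}\label{prop:commute}
$\sigma_A\sigma_B\approx\sigma_B\sigma_A$.
\end{prop}

\begin{proof}
Put $P'_j=P_{B,j}\wedge\neg O_A$ and
\[
Z=\prod_jT(k_j,P_{A,j}\vee P_{B,j}),\qquad Z'=\prod_jT(k_j,P'_j).
\]
If both $O_A$ and $O_B$ hold, then $P_{A,j}=P_{B,j}$ by \eqref{eq:correct}. So provably
$P_{A,j}\vee P_{B,j}=P_{A,j}\vee P'_j$, and the last two predicates are provably disjoint.
Factors with different $j$ commute gate by gate. Hence Lemma \ref{lem:calculus}(i) and (ii)
give $Z\approx Z_AZ'$.

If $P'_j=1$, then $e_A=1$ and $p_A\ne F_A(x_A)$, so the configuration is fixed by $\rho_A$.
Thus provably $P'_j\circ\rho_A=P'_j$. By Lemma \ref{lem:calculus}(iii) and (i), we have
$Z'\rho_A\approx\rho_AZ'$. It follows that
\[
\sigma_A\approx Z\rho_AZ^{-1},\qquad\text{and symmetrically}\qquad
\sigma_B\approx Z\rho_BZ^{-1}.
\]
The circuits $\rho_A$ and $\rho_B$ use disjoint wires, so they commute gate by gate.
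\end{proof}

Put $I=2R^2+1$. Let $g_1,\dots,g_I$ be the following list of circuits: $\sigma_A$ once, the
negation of each of the $R$ wires of $x_A$ repeated $R$ times, and the empty circuit
repeated $R^2$ times. Let $h_1,\dots,h_I$ be the corresponding list for Bob. All of these
have square equal to the identity, and $h_jg_i\approx g_ih_j$ for all $i,j$.

\section{From Circuits to Commuting Tables \label{sec:tables}}

Let $S\subset 3V$ be a finite symmetric set containing $1$, a generating set of $H$, and all
gates on the first $c$ wires. Fix a large constant $d$. A \emph{step} replaces a subword of
length at most $d$ of a word over $S$ by a word of length at most $d$ with the same value.
Below, $C$ denotes various absolute constants.

\subsection{Bringing wires to the front}

\begin{lem}\label{lem:route}
Each gate on the first $2^r$ wires can be written as a word over $S$ of length at most
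$C^{r}$, in such a way that each move is realized by at most $C^{r}$ steps. The words and
the steps can be found in time $C^r$.
\end{lem}

\begin{proof}
Let $\Delta:H\to H$ be the endomorphism that treats pairs of positions as single positions:
if $h(i,x)=(i',x')$, then $\Delta(h)(i,2x+\epsilon)=(i',2x'+\epsilon)$ for
$\epsilon\in\bits$. Extend $\Delta$ to words in the generators of $H$. It multiplies lengths
by at most a constant. Since $H$ is finitely presented, it also turns each step between such
words into boundedly many steps.

Let $X$ be a set of at most $c$ of the first $2^r$ wires, and put
$X_j=\{\lfloor x/2^j\rfloor:x\in X\}$. A \emph{route} for $X$ is a sequence of words
\[
\pi_r=1,\qquad \pi_j=u_j\,\Delta(\pi_{j+1})\quad(r>j\ge0),
\]
where $u_j$ permutes the first $2c$ wires and $\pi_j(X_j)$ lies in the first $c$ wires.
Routes exist, because $\Delta(\pi_{j+1})$ maps $X_j$ into the first $2c$ wires. A route for
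$X$ is also a route for each subset of $X$. For a gate $\gamma$ on $X$ we choose a route and
take the word $\pi_0^{-1}\gamma'\pi_0$, where $\gamma'=\pi_0\gamma\pi_0^{-1}$ is a letter of
$S$. Its length is at most $C^r$.

We claim that any two routes $\pi,\pi'$ for $X$ satisfy
\[
\pi'_j=v_j\,z_j\,\pi_j\qquad\text{by at most $C^{r-j}$ steps,}
\]
where $v_j$ permutes the first $c$ wires and $z_j$ is a word of length at most $C^{r-j}$ in
fixed generators of the pointwise stabilizer of $\pi_j(X_j)$ in $H$. This is trivial for
$j=r$. Applying $\Delta$ to the steps for $j+1$ gives
\[
\pi'_j=\big(u'_j\,\Delta(v_{j+1})\,u_j^{-1}\big)\,
\big(u_j\,\Delta(z_{j+1})\,u_j^{-1}\big)\,\pi_j .
\]
For each letter $z$ of $z_{j+1}$, the element $u_j\Delta(z)u_j^{-1}$ fixes $\pi_j(X_j)$
pointwise, and we rewrite it in the generators of that stabilizer. The first bracket
permutes the first $2c$ wires and maps $\pi_j(X_j)$ onto $\pi'_j(X_j)$. So it is a product of
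a suitable $v_j$ and an element of the stabilizer. Only finitely many different rewritings
occur, so each takes boundedly many steps. This proves the claim.

The gate $\gamma'$ commutes with each letter of $z_0$, and $v_0$ conjugates it to the gate
used with $\pi'$. Hence the words that two routes assign to $\gamma$ are related by at most
$C^r$ steps. Given a move, choose a route for the set of all its wires, and change the word
of each of its gates to this route. After cancelling the factors $\pi_0\pi_0^{-1}$, the move
becomes a single step.
\end{proof}

Our circuits have polynomially many wires, so $C^r$ is polynomial. From now on $g_i$ and
$h_j$ denote the resulting words over $S$. By Proposition \ref{prop:commute} and Lemma
\ref{lem:route}, we can compute for every $i,j$ a sequence of steps
\[
h_jg_i=W_0,\ W_1,\ \dots,\ W_N=g_ih_j .
\]
Pad the $g_i$ and $h_j$ with the letter $1$, removing and restoring this padding at the ends
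of each sequence, and repeat words if necessary. We may then assume that all $g_i,h_j$ have
the same length $\ell$, that all $W_\mu$ have length at most $2\ell$, and that $N\ge1$ does not
depend on $i,j$. Both $\ell$ and $N$ are polynomial in $n$.

\subsection{Filling a square}

For a word $W$, let $W(\nu)$ be the product of its last $\nu$ letters, or of all its letters
if it has fewer. Put
\[
L=2N+\ell,\qquad \lambda(s)=\min\{\max\{s-N,0\},\ell\}.
\]

\begin{lem}\label{lem:square}
There are efficiently computable maps $\Gamma_{ij}$ from $\{0,\dots,L\}^2$ to the words of
length at most $2\ell$ over $S$ such that, in $3V$,
\begin{align*}
\Gamma_{ij}(s,0)&=g_i(\lambda(s)), & \Gamma_{ij}(s,L)&=\Gamma_{ij}(s,0)\,h_j,\\
\Gamma_{ij}(0,t)&=h_j(\lambda(t)), & \Gamma_{ij}(L,t)&=\Gamma_{ij}(0,t)\,g_i .
\end{align*}
The values at adjacent points differ by left multiplication by an efficiently computable
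word of bounded length.
\end{lem}

\begin{proof}
Set
\[
\Gamma_{ij}(s,t)=W_\mu\big(\lambda(s)+\lambda(t)\big),\qquad
\mu=\min\{\max\{t-s,0\},N\}.
\]
A step changes a bounded subword without changing its value, and shifts the letters to its
left by a bounded amount. So changing $\mu$ or $\nu$ by one multiplies $W_\mu(\nu)$ on the
left by an explicit word of bounded length.

If $t=0$ or $s=L$, then $\mu=0$, and the formulas follow from $W_0=h_jg_i$. If $s=0$, then
either $\lambda(t)=0$ and the value is $1$, or $\mu=N$. If $t=L$, then either
$\lambda(s)=\ell$ and the value is $g_ih_j$, or $\mu=N$. When $\mu=N$ the formulas follow from
$W_N=g_ih_j$.
\end{proof}

\subsection{The public generators}\label{sec:generators}

Let $Q_A$ and $Q_B$ be two roses, each made of $I$ oriented cycles of length $L$, the
\emph{petals}, joined at a base vertex $o$. Let $Q=Q_A\times Q_B$ be the set of pairs of
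vertices. Suppose that $q\in Q$ lies at position $s$ on petal $i$ of $Q_A$ and at position
$t$ on petal $j$ of $Q_B$, where $0\le s,t<L$. Put $\Gamma(q)=\Gamma_{ij}(s,t)$. By Lemma
\ref{lem:square} this element is well defined also when $s=0$ or $t=0$. Every point of
$Q\times\Cant^3$ is uniquely of the form
\[
\langle q,\xi\rangle=(q,\Gamma(q)\xi).
\]

We define $\alpha_i$ in these coordinates. If the first component of $q$ is not on petal
$i$, then $\alpha_i$ fixes $\langle q,\xi\rangle$. Otherwise $\alpha_i$ advances that component
by one edge along the petal, and if this edge goes from position $L-1$ to $o$, it also
replaces $\xi$ by $g_i\xi$. Define $\beta_j$ in the same way with $Q_B$ and $h_j$.

Since $g_i$ and $h_j$ commute, so do $\alpha_i$ and $\beta_j$. Moreover
$\Gamma_{ij}(L,t)=\Gamma_{ij}(0,t)g_i$. So in the original coordinates $\alpha_i$ either fixes
a sheet $\{q\}\times\Cant^3$ pointwise or maps it to the next sheet by
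\[
\Gamma_{ij}(s+1,t)\,\Gamma_{ij}(s,t)^{-1},
\]
which is a word of bounded length. Hence $\alpha_i$ is an element of $3V$ with an efficiently
computable table of $O(|Q|)$ boxes, and so is $\beta_j$.

Choose a polynomial $D$, larger than the number of wires in use, such that every word of
length at most $2\ell$ over $S$ is a prefix replacement on each box whose three prefixes have
length $D$. For a configuration $\xi$ of our wires, consider the box of this kind whose
prefixes consist of $\xi$ and zeros. Its image under $\langle q,\cdot\rangle$ is a box, whose
flip we denote by $\varepsilon(q,\xi)$. The pair $(q,\xi)$ and the normal form of
$\varepsilon(q,\xi)$ are efficiently computable from each other. By \eqref{eq:flip},
conjugation by $\alpha_i$ and $\beta_j$ acts on the pairs $(q,\xi)$ by the rule that defined
these elements. We put
\[
w=\varepsilon((o,o),0),\qquad M=8nI^3L^2 .
\]

\section{Security of the Shared Secret Key \label{sec:security}}

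Assume now that the scheme is secure. Let $\delta$ be the probability that $f_A(r)=f_A(r')$,
for random parameters and independent uniform $r,r'$. Then $\delta$ is negligible. Indeed,
Eve can guess $r'$ and output $\kappa_A(r',f_B(r_B))$, which by \eqref{eq:correct} is right
whenever $f_A(r')=f_A(r_A)$. The same holds for $f_B$.

\subsection{A random word chooses a secret and forgets it}

\begin{lem}\label{lem:walk}
Let $\bar a$ be a product of $\nu$ independent uniform members of the list
$g_1,\dots,g_I$, where $\nu\ge nI^2$ is polynomial in $n$. There are random variables
$x\in\bits^R$ and $r\in\bits^m$, depending only on the chosen indices and on $J_A$, with the
following properties.

\medskip
\noindent (i) The triple $(J_A,x,r)$ is within negligible statistical distance of uniform.

\medskip
\noindent (ii) Except with negligible probability, $\bar a$ sends every clean configuration
in which $x_A,e_A,p_A$ and the key wires vanish to the configuration with
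\[
x_A=x,\qquad e_A=1,\qquad p_A=f_A(r),\qquad k=e_B\,\kappa_A(r,p_B),
\]
the other wires being unchanged.
\end{lem}

\begin{proof}
Each letter is $\sigma_A$ with probability $1/I$. Otherwise it \emph{refreshes} a uniformly
chosen bit of $x_A$, that is, it adds a uniform random bit to it.

Consider an ideal process with state $(x,x^*)$, started at $(0,\bot)$. Refreshes act on $x$.
When $x$ is balanced, the letter $\sigma_A$ exchanges the values $x^*=\bot$ and $x^*=x$; in
all other cases it does nothing. This process does not depend on $J_A$ or on the circuits of
the scheme. The real process follows it, with
\[
(e_A,p_A,k)=
\begin{cases}
(0,0,0) & x^*=\bot,\\
(1,\ F_A(x^*),\ e_B\,\kappa_A(J_Ax^*,p_B)) & x^*\ne\bot,
\end{cases}
\]
unless $F_A$ takes the same value on two distinct balanced vectors that are visited. Such
vectors are linearly independent over $\mathbb F_2$, so their images under $J_A$ are
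independent and uniform. The exception therefore has probability at most $\nu^2\delta$.

Call an occurrence of $\sigma_A$ \emph{isolated} if it is directly preceded, and directly
followed, by $R^2$ refreshes that cover all $R$ bits. A block of $I$ letters consists of $R^2$
refreshes, $\sigma_A$ and $R^2$ refreshes with probability at least $1/(3I)$. Given this,
the occurrence is isolated with probability at least $1-2Re^{-R}\ge1/2$. There are $nI$
disjoint blocks, so an isolated occurrence exists except with probability $e^{-n/6}$.

Condition on the positions of the letters $\sigma_A$ and on which bit each other letter
refreshes. At the first isolated occurrence, $x$ is uniform and independent of the current
$x^*$. So, except with negligible probability, $x$ is balanced and different from $x^*$, and
the value $x^\circ$ of $x^*$ just afterwards is not $\bot$. At each later occurrence of
$\sigma_A$, and at the end of the word, $x$ is uniform and independent of $x^\circ$. Hence
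$x^*$ keeps the value $x^\circ$, except with probability $\nu2^{-R}$.

Let $(x,x^*)$ now denote the final state, and put $r=J_Ax^*$, or $r=0$ if $x^*=\bot$. We
have proved (ii). We have also proved that, up to negligible distance, $x$ is uniform and
independent of $x^*$. Without the conditioning, the ideal process is invariant under
permutations of the $R$ bits. So given its weight, $x^*$ is uniform on a set of at least
$\binom{R}{R/4}\ge2^{4m}$ vectors. The leftover hash lemma \cite{hill} states that a uniform
linear map to $\bits^m$, together with its value at an independent vector of min-entropy at
least $h$, is within distance $2^{(m-h)/2}$ of uniform. This gives (i).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(i)}

The public data were constructed in Section \ref{sec:generators}. Alice and Bob conjugate by
one letter of their words at a time and pass to the normal form. Every intermediate result
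is a flip $\varepsilon(q,\xi)$, so this takes polynomial time.

The letters of $a$, read from the right, drive a random walk on the rose $Q_A$. Its
\emph{skeleton} records, for each letter, whether the walk moves forward, moves backward or
stays. The law of an excursion from $o$ is the same for all petals. So given the skeleton, the
petals of the successive excursions are independent and uniform. An excursion that goes all
the way around petal $i$ applies $g_i^{\pm1}=g_i$ to $\xi$. One that returns the way it left
has no effect. Therefore $a$ acts by
\[
\langle(o,q_B),\xi\rangle\longmapsto\langle(q_A,q_B),\,g\,\bar a\,\xi\rangle ,
\]
where $\bar a$ is a product of $\nu$ independent uniform $g_i$. The vertex $q_A$ and the
element $g\in\{1,g_1,\dots,g_I\}$ come from the last, unfinished excursion. Given the skeleton,
which determines $\nu$, they are independent of $\bar a$.

From any position, the walk needs at most $L^2$ moves on average to complete its next petal,
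and each letter moves it with probability at least $1/I$. So each block of $2IL^2$ letters
completes a petal with probability at least $1/2$, whatever the past. There are $4nI^2$
blocks, so $\nu\ge nI^2$ except with negligible probability. Thus Lemma \ref{lem:walk} applies
to $\bar a$. Define $q_B$, $h$ and $\bar b$ from $b$ in the same way.

Up to negligible statistical distance, the exchange is therefore distributed as follows.
Choose the parameters, $J_A$, $J_B$, $(q_A,g)$ and $(q_B,h)$. Independently, choose uniform
$x,x'\in\bits^R$ and $r_A,r_B\in\bits^m$. Let $\xi_A$ be the configuration with
\[
(x_A,e_A,p_A)=(x,1,f_A(r_A))
\]
and all other wires zero. Define $\xi_B$ likewise from $x'$ and $f_B(r_B)$. Let $\xi$ be the
clean configuration that agrees with $\xi_A$ on Alice's wires and with $\xi_B$ on Bob's, and
has $k=\kappa_A(r_A,f_B(r_B))$. Then
\[
u_1=\varepsilon((q_A,o),g\xi_A),\qquad
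u_2=\varepsilon((o,q_B),h\xi_B),\qquad
K=\varepsilon((q_A,q_B),gh\xi).
\]
The elements $g$ and $h$ change the key wires of $\xi$ only if $F_A(x)=f_A(r_A)$ or
$F_B(x')=f_B(r_B)$, which has negligible probability.

In this description, the public data and $u_1,u_2$ can be sampled efficiently from the
parameters, $f_A(r_A)$ and $f_B(r_B)$ alone. To attack the scheme, we sample them, run Eve,
write her answer in the form $\varepsilon(q,\xi')$ and output the key wires of $\xi'$. Up to a
negligible error, this succeeds at least as often as Eve does. Since the scheme is secure,
Eve's probability of success is negligible. \qed

\subsection{Proof of Theorem \ref{thm:main}(ii) and (iii)}

Let $u_1,u_2,K$ be the messages and the key of (i).

In (ii) the subgroups commute on each sheet. Since $\theta(1,g)=(g,1)\theta$, the messages are
$(u_1,1)\theta$ and $(u_2,1)\theta$, and the shared key is $(K,1)\theta$. So efficiency and
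security follow from (i).

In (iii) we have $\hat a=u_1=u_1^{-1}$. Alice sends the elements $u_1\beta_ju_1$, Bob sends
the $\alpha_i$ and $u_2$, and the shared key is $u_1K$. Thus an attack on (iii) yields an
attack on (i). Alice computes $K$ as before. Bob computes
$K_y=\hat a^{-1}y^{-1}\hat ay$ for the successive prefixes $y$ of $\hat b$ from the identity
\[
K_{y\beta}=(\hat a^{-1}\beta\hat a)^{-1}\,K_y\,\beta .
\]
Each $K_y$ is a product of two flips $\varepsilon(q,\xi)$, so its normal form has polynomial
size. \qed

\section{Comments and Alternatives to the Platform \label{sec:comments}}

\subsection{A complete platform}

The proof of \eqref{eq:correct} and the third dimension were used only to obtain small tables
for the generators. If the generators may be published as words, neither is needed.

\begin{thm}\label{thm:2V}
The following are equivalent.

\medskip
\noindent (i) There is a secure scheme.

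\medskip
\noindent (ii) One of the three protocols has a secure instance over some group or family of
groups.

\medskip
\noindent (iii) The Ko-Lee and Shpilrain-Ushakov protocols have secure instances over $2V$ in
which the generators of $A$ and $B$ are words in a fixed generating set, the public element
and the messages are in normal form, and the keys are formed from uniformly random words as
in Theorem \ref{thm:main}.

\medskip
\noindent The same holds if Eve is allowed to be a quantum algorithm throughout.
\end{thm}

\begin{proof}
Clearly (iii) implies (ii). A secure instance is a secure scheme in which $r_A,r_B$ are the
random bits of the two parties, so (ii) implies (i).

Assume (i), and build the circuits $g_i,h_j$ of Section \ref{sec:AB}. The proof of Proposition
\ref{prop:commute}, with equality in place of $\approx$, needs no propositional proofs and
shows that they commute. Place the wires in the first coordinate of $\Cant^2$. A gate on the
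first $N$ wires is conjugate to a gate on the first $c$ wires by a word of length $O(N^2)$ in
two elements of $2V$: the transposition of the first two wires, and the map that moves one
digit from the first coordinate to the second. So $\alpha_i=g_i$ and $\beta_j=h_j$ are words
of polynomial length.

Let $w$ be the flip of the box of the zero configuration, and let $M=nI^2$. The parties
conjugate flips by evaluating circuits on configurations. Lemma \ref{lem:walk} applies
directly, and the proofs of Theorem \ref{thm:main}(i) and (ii) go through with the roses
omitted. All our reductions run Eve once on a classical input, so they also apply to a
quantum Eve.
\end{proof}

The proof that (i) implies (iii) is unchanged if \eqref{eq:correct} fails for a negligible
fraction of the parameters, the key being Alice's value. Then $A$ and $B$ commute except with
negligible probability. This allows us to use the learning with errors problem \cite{regev}.
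Take the modulus $2^{5n}$, a dimension $d$ polynomial in $n$, and an efficiently samplable
noise distribution on $[-E,E]$ with $dE^2\le2^n$. The assumption is that $(Y,Ys+e)$ is
indistinguishable from uniform when $Y$ is a uniform $(d+1)\times d$ matrix and $s,e$ are noise
vectors.

\begin{cor}
If this assumption holds against quantum algorithms, then the instances in Theorem
\ref{thm:2V}(iii) can be made secure against quantum eavesdroppers, with $A$ and $B$ commuting
except with negligible probability.
\end{cor}

\begin{proof}
We use the folklore scheme; see \cite{gkrs}. Its parameters are a uniform $d\times d$ matrix
$Y$ and a uniform residue $z$. Each party expands an $n$-bit seed into two noise vectors by a
pseudorandom generator, which exists under the assumption. Alice sends $s^TY+e^T$ and Bob
sends $v=Ys'+e'$. Their keys are the top $n$ bits of $s^Tv+z$ and of $(s^TY+e^T)s'+z$. These
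residues differ by at most $2^{n+1}$. So for fixed seeds the keys differ for at most a
fraction $2^{1-3n}$ of the $z$, and \eqref{eq:correct} fails with probability at most
$2^{1-n}$.

For security, replace the pseudorandom noise by true noise, and then $v$ by a uniform vector.
Adding a noise term $e''$ to $s^Tv$ changes Alice's key with negligible probability. Now the
pair $(s^TY+e^T,\ s^Tv+e'')$ is indistinguishable from uniform, so her key cannot be guessed.
\end{proof}

\subsection{What the theorems do not show}

Our instances inherit their security from known schemes. They do not supply a new hardness
assumption, and the polynomials involved are far too large for practical use.

Three questions remain open. First, our subgroups depend on $n$ and on the parameters, and we
do not know whether one fixed pair of finitely generated subgroups of $3V$ suffices. Second,
in Theorem \ref{thm:main}(ii) the two halves of each private key are made from the same random
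word. The protocol permits this, but in \cite{su} they are sampled independently, and we have
no security result for independent halves. Third, we do not know whether Theorem
\ref{thm:main} holds in $2V$ with the generators given by tables.

\end{document}
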